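# Keeping the deleted row: a short proof of the Steiner equiangular tight frame theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fickus, Mixon and Tremain proved that every $(2,k,v)$-Steiner system generates a sparse equiangular tight frame. The known proofs delete a row from a Hadamard matrix to obtain a simplex, and then evaluate several kinds of inner products. We keep that row. The frame is then a $0/1$ matrix times a scaled unitary matrix. After a multiple of the identity is subtracted, every entry of its Gram matrix is a single product of three unimodular numbers. The proof needs no lemmas and no properties of simplices.

## 1. The theorem

An $M\times N$ matrix $F$ is an *equiangular tight frame* (ETF) if $FF^*$ is a positive multiple of $I$, the diagonal entries of $F^*F$ equal $1$, and the off-diagonal entries of $F^*F$ all have the same modulus. Its *redundancy* is $N/M$. Its *density* is the fraction of its entries that are nonzero.

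A *Hadamard matrix* is a square complex matrix with unimodular entries and orthogonal rows. The Fourier matrix $(e^{2\pi \mathrm{i}st/n})_{s,t=1}^n$ is an example of each order $n$.

A *$(2,k,v)$-Steiner system*, where $2\le k\le v$, is a family of $k$-subsets (*blocks*) of the points $1,\dots,v$ such that any two distinct points lie in exactly one block. The blocks through a point partition the other points into sets of size $k-1$. So each point lies in the same number $r$ of blocks. Counting incidences then determines the number $M$ of blocks:

$$
r(k-1)=v-1,\qquad Mk=vr. \tag{1}
$$

Put $n=r+1$ and $N=vn$.

**The construction.** For each point $x$, choose any Hadamard matrix $H_x$ of order $n$. Label $r$ of its rows bijectively, in any way, by the blocks through $x$. One row stays unlabelled. Let $F_x$ be the $M\times n$ matrix whose row $B$ is the row of $H_x$ labelled $B$ if $x\in B$, and is zero otherwise. Set

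$$
\Phi=[F_1\ \cdots\ F_v],\qquad F=r^{-1/2}\,\Phi .
$$

**Theorem 1** (Fickus–Mixon–Tremain [1, Theorem 1]). *For every $(2,k,v)$-Steiner system and all the choices above, $F$ is an ETF of $N=v\left(1+\frac{v-1}{k-1}\right)$ vectors in dimension $M=\frac{v(v-1)}{k(k-1)}$. Its redundancy and density are, respectively,*

$$
k\Bigl(1+\frac{k-1}{v-1}\Bigr)
\qquad\text{and}\qquad
\frac kv=\Bigl(\frac{N-1}{M(N-M)}\Bigr)^{1/2}.
$$

*If a real Hadamard matrix of order $1+\frac{v-1}{k-1}$ exists, then $F$ can be taken real.*

## 2. The proof

We view an $N\times N$ matrix as a $v\times v$ array of $n\times n$ *tiles*, one for each ordered pair of points.

**$F$ is an ETF.** Let $H=\operatorname{diag}(H_1,\dots,H_v)$, with its rows keeping their labels. Since $H$ is square and $HH^*=nI$, also $H^*H=nI$. Put $E_{B,i}=1$ if row $i$ of $H$ has label $B$, and $E_{B,i}=0$ otherwise. The construction says that $\Phi=EH$. Hence, with $P=E^*E-I$,

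$$
\Phi\Phi^*=n\,EE^*,\qquad \Phi^*\Phi=nI+H^*PH. \tag{2}
$$

Each block labels $k$ rows and no row has two labels, so $EE^*=kI$. This gives tightness.

The nonzero entries of $P$ are $P_{ij}=1$ for distinct rows $i,j$ with the same label, and $P_{ii}=-1$ for unlabelled rows $i$. Two points share exactly one block, and each point has exactly one unlabelled row, so **every tile of $P$ has exactly one nonzero entry**. If $P_{ij}$ is that entry in the tile containing position $(s,t)$, then

$$
(H^*PH)_{st}=\overline{H_{is}}\,P_{ij}\,H_{jt}, \tag{3}
$$

because $H$ is block diagonal. This product is unimodular, and for $s=t$ it is $-|H_{is}|^2=-1$. So $\Phi^*\Phi$ has diagonal entries $n-1=r$ and unimodular off-diagonal entries, and $F$ is an ETF.

**The remaining claims.** If every $H_x$ is real, so is $F$. By (1), $M$ and $N$ have the stated values and $N/M=k(1+1/r)$. Each column has $r$ nonzero entries, so the density is $r/M=k/v$. Finally, (1) gives

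$$
N-1=r(v+k-1),\qquad N-M=\frac Mr\,(v+k-1),
$$

so $\frac{N-1}{M(N-M)}=(r/M)^2$. ∎

**Example.** Take the blocks $a=\{1,2\}$, $b=\{1,3\}$, $c=\{2,3\}$. Label the nine rows of $H$ by $(*,a,b\mid a,*,c\mid b,c,*)$, where $*$ marks an unlabelled row. With dots for zeros,

$$
P=\left[\begin{array}{ccc|ccc|ccc}
-1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot\\ \hline
\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&-1&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot\\ \hline
\cdot&\cdot&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&1&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&-1
\end{array}\right].
$$

## 3. Earlier proofs, and what is new

The real construction goes back to Goethals and Seidel [2], who used it to build strongly regular graphs. Theorem 1 is due to Fickus, Mixon and Tremain [1]. The simplest proofs I know of are the following four.

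1. **Direct verification** [1]. This makes five checks: orthogonality of rows, row norms, column norms, inner products between columns of different $F_x$, and inner products within one $F_x$.

2. **The Welch bound** (Jasper, Mixon and Fickus [3, Theorem 1], written for resolvable systems). This makes the three checks on columns, using the properties of a unimodular simplex. Tightness comes from the equality case of the Welch bound.

3. **Embedding operators** (Fickus, Jasper, Mixon and Peterson [4, Lemma 2.1 and Proposition 2.2]). This first proves a three-part lemma about isometries $\mathbb C^r\to\mathbb C^M$. Three computations then combine the lemma with the tightness and equiangularity of a unimodular simplex.

4. **Tensor factorization** (the same authors [5, Section 3]). Calling the standard proof "wordy", they write
$$\Phi=(I_M\otimes\mathbf 1_k^{\mathsf T})\,\Pi\,(I_v\otimes\Psi),$$
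where $\Pi$ is a permutation matrix and $\Psi$ is an $r\times(r+1)$ simplex. This gives tightness by matrix multiplication, as well as an explicit Naimark complement. Equiangularity is proved by evaluating a five-fold sum in two cases.

The fourth proof is the closest to ours, and our argument for tightness is essentially theirs. The row labelling appears in [6, §4.1.3]. Building matrices from rank-one tiles is a classical device. It underlies Craigen's weaving [7] and the standard construction of self-adjoint Hadamard matrices of order $n^2$ (see [8, Section 2]), which corresponds to $k=2$.

**What is new** is the proof of equiangularity through the second identity in (2). That identity depends on keeping the unlabelled rows. With them, $H^*H=nI$, so subtracting $nI$ from the Gram matrix amounts to subtracting $I$ from the $0/1$ matrix $E^*E$. The analogous step fails for a simplex, since $\Psi^*\Psi$ is singular.

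The change simplifies the argument in two ways.

- **One evaluation replaces three.** Each earlier proof has a separate reason for the column norms, for the inner products within one $F_x$, and for the inner products between different $F_x$. Here all three are read from the one-term formula (3). The distinction between one point and two survives only in the count of nonzero entries of $P$, which involves no Hadamard matrices.
- **No auxiliary result is needed.** The simplex properties, the Welch bound, the embedding lemma and the tensor construction are all dropped. Apart from the counts (1), the only background fact used is that a square matrix with orthonormal rows has orthonormal columns.

The theorem was already elementary, so the saving is necessarily modest in length. No generality is lost: the matrices $H_x$ and their labellings may all be different, as in [1].

## 4. The same argument with other matrices $E$

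Nothing in this section is needed for Theorem 1. It shows that simplices really have been removed from the argument, since the same proof applies when the vectors attached to a point are linearly independent.

**Proposition 2.** *Let $n\ge2$, $q\ge1$ and $c>0$. Let $E$ be an $M\times vn$ matrix with $EE^*=cI$. Suppose that every tile of $P=E^*E-qI$ has exactly one nonzero entry, that this entry is unimodular, and that it equals $-1$ in the diagonal tiles. Then, for any Hadamard matrices $H_1,\dots,H_v$ of order $n$, the matrix*

$$
(qn-1)^{-1/2}\,E\operatorname{diag}(H_1,\dots,H_v)
$$

*is an ETF.*

*Proof.* Put $H=\operatorname{diag}(H_1,\dots,H_v)$ and $\Phi=EH$. Then $\Phi\Phi^*=cnI$ and $\Phi^*\Phi=qnI+H^*PH$. Since $P$ is Hermitian, the single nonzero entry of a diagonal tile lies on the diagonal. By (3), $H^*PH$ has unimodular entries and constant diagonal $-1$. ∎

Theorem 1 uses $q=1$. To give an example with $q=2$, we use the following consequence of the decomposition theorem of Barber, Kühn, Lo and Osthus [9].

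> For every $d$-regular graph $T$ with $d\ge1$, there are $\varepsilon>0$ and $v_0$ with the following property. Let $G$ have $v\ge v_0$ vertices and minimum degree at least $(1-\varepsilon)v$. If $d$ divides every degree of $G$, and the number of edges of $T$ divides that of $G$, then the edges of $G$ can be partitioned into copies of $T$.

**Corollary 3.** *Fix an integer $h\ge3$. Let $r$ be a sufficiently large multiple of $\binom h2$, and put $v=h+2(h-2)r$. Then there is a complex ETF of $v(r+1)$ vectors in dimension $v(2r+1)/h$. Its redundancy tends to $h/2$ as $r\to\infty$.*

*Proof.* Let $T$ be the graph on the $2$-subsets of $\{1,\dots,h\}$ in which two distinct subsets are adjacent when they meet. It is $2(h-2)$-regular and has $(h-2)\binom h2$ edges.

Since $h\mid 2r$, we have $h\mid v$. Let $G$ be the complete multipartite graph on $v$ points with parts of size $h$. It is regular of degree $v-h=2(h-2)r$ and has $(h-2)vr$ edges. By the quoted theorem, $G$ decomposes into $vr/\binom h2$ copies of $T$. Comparing degrees shows that each point lies in $r$ copies.

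Give each copy and each part its own summand in an orthogonal direct sum, and attach vectors to points as follows.

- A copy of $T$ gets the sum-zero hyperplane of $\mathbb R^h$. Its vertex $\{i<j\}$ gets the vector $e_i-e_j$. These vectors have squared norm $2$. Two of them have inner product $\pm1$ on an edge of the copy, and $0$ otherwise. Their outer products sum to $hI-\mathbf 1\mathbf 1^{\mathsf T}$, which acts as $hI$ on the hyperplane.
- A part gets the space $\mathbb R$. Each of its $h$ points gets the vector $1$. These outer products sum to $h$.

Each point receives $n=r+1$ vectors, all in different summands. Let $E$ have these vectors as columns, written in an orthonormal basis and grouped by point. Then $EE^*=hI$, and the number of rows of $E$ is

$$
(h-1)\frac{vr}{\binom h2}+\frac vh=\frac{v(2r+1)}h .
$$

In a diagonal tile of $E^*E-2I$, the only nonzero entry is the $-1$ coming from the vector $1$. Two distinct points either lie in the same part or form an edge of exactly one copy of $T$, and never both. So every other tile has exactly one nonzero entry, equal to $\pm1$. Proposition 2 applies with $q=2$. ∎

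For odd $h$ the limiting redundancy is not an integer, whereas Steiner ETFs of fixed block size $k$ have redundancy tending to $k$.

Fickus and Jasper [10] give a related extension of the Steiner construction using group divisible designs. I also recall an announcement by Fickus, Jasper and Myers of a generalization using "compatible orthobiangular tight frames". I have not been able to compare that work with this section, and I make no priority claim for Proposition 2 or Corollary 3.
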